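\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\uH}{\underline{H}}
\newcommand{\dH}{\hat{\underline{H}}}
\newcommand{\lds}{\mathbf{lds}}
\newcommand{\rds}{\mathbf{rds}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[The optimal rank for stability]
{The optimal rank for stability in\\ Kazhdan-Lusztig combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creedon and Mazorchuk proved that, for $x,y\in S_n$, the expansion of
$\dH_x\uH_y$ in the dual Kazhdan-Lusztig basis of any larger symmetric group
involves only elements of $S_{2^{\ell(y)}n}$. We replace this bound by $2n-1$
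and show that the new bound is optimal for every $n$. We also find the optimal
bounds in types $B$ and $D$. Finally, we prove that the factor $2$ cannot be
lowered even when $y$ is a simple reflection: in this case the optimal bound
lies between $2n-11n^{2/3}$ and $2n-\frac13\sqrt{n}$.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The Hecke algebra of a Weyl group has a Kazhdan-Lusztig (KL) basis $\{\uH_w\}$
and a dual KL basis $\{\dH_w\}$. In the principal block of category
$\mathcal{O}$, the first basis describes the indecomposable projective functors
$\theta_w$ and the second one describes the simple modules $L_w$. Expanding
$\dH_x\uH_y$ in the dual basis thus amounts to finding the graded composition
factors of $\theta_yL_x$. These modules are central to the approach to Kostant's
problem in \cite{KMM}.

For $x,y\in S_n$, this expansion can be computed in any $S_k$ with $k\geq n$,
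and new terms may appear as $k$ grows. Creedon and Mazorchuk showed in
\cite[Theorem~1]{CM} that all terms are indexed by elements of
$S_{2^{\ell(y)}n}$, and deduced that projective functors preserve finite length
for $\mathfrak{sl}_\infty$. For the longest element $y\in S_n$, their bound
equals $2^{n(n-1)/2}n$. We know of no later improvement.

Our first result, Theorem~\ref{thm1}, gives the exact rank at which
stabilization occurs, in all classical types. It equals $2n-1$ in types $A$ and
$D$, and $2n$ in types $B$ and $C$. In particular, no dependence on $\ell(y)$ is
needed.

The elements $y$ which realize these bounds are long. One might therefore expect
a much better bound for short $y$, such as $n+\ell(y)$, which would agree with
the example in \cite[Subsection~2.5]{CM}. Our second result,
Theorem~\ref{thm2}, disproves this. Already for simple reflections $y$, the
optimal bound is $2n-O(n^{2/3})$. On the other hand, it is at most
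$2n-\frac13\sqrt n$ as long as $\ell(y)\leq\frac13n^{3/2}$. We do not determine
the exact order of the second term. The lower bound comes from new non-zero
values of the KL $\mu$-function. For examples of a different kind, in which the
values of $\mu$ are large, see \cite{MW,GLTV}.

As in \cite{CM}, we start by using adjunction and positivity to pass to simple
reflections. However, we then follow descent sets along a whole path in the
$W$-graph, whereas \cite{CM} estimates each step separately. For
Theorem~\ref{thm2}, we use Fourier transforms on spaces of matrices. Such
transforms are familiar from the multisegment duality, see \cite{EM,AKM}, and
from the mirabolic KL theory of \cite{Tr}. The idea of detecting direct summands
by Schubert calculus is inspired by \cite{Wi}.

The paper is organized as follows. Section~\ref{s2} fixes the notation and states
the two theorems, which are proved in Sections~\ref{s3} and~\ref{s4},
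respectively. Section~\ref{s5} records the consequences for category
$\mathcal{O}$.

\section{Hecke algebras of classical Weyl groups}\label{s2}

\subsection{Weyl groups}\label{s2.1}

For $n\geq2$, let $W_n$ be one of the following groups.
\begin{itemize}
\item In type $A$, it is $S_n$, generated by $s_i=(i,i+1)$, for $1\leq i<n$.
\item In type $B$ (which also covers type $C$), it is the group of permutations
$w$ of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$. Its generators are
$s_i=(i,i+1)(-i,-i-1)$, for $1\leq i<n$, and $s_0=(1,-1)$.
\item In type $D$, it is the subgroup of the previous group generated by
$s_1,\dots,s_{n-1}$ and $s_0=(1,-2)(2,-1)$.
\end{itemize}
We have $W_n\subset W_{n+1}$, and $W_\infty$ is the union of all $W_n$. We write
$w$ as the word $w(1)w(2)\cdots$. Let $\mm(w)$ be the largest $i>0$ with
$w(i)\neq i$, and set $\mm(e)=0$. Thus $w\in W_n$ if and only if $\mm(w)\leq n$.

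Let $\rds(w)$ and $\lds(w)=\rds(w^{-1})$ be the right and left descent sets of
$w$. We have $s_i\in\rds(w)$ if and only if $w(i)>w(i+1)$, where $w(0):=0$ in
type $B$ and $w(0):=-w(2)$ in type $D$, see \cite[Chapter~8]{BB}.

\subsection{Kazhdan-Lusztig basis}\label{s2.2}

The Hecke algebra of $W_k$ over $\mathbb{Z}[v,v^{-1}]$ has the standard basis
$\{H_w\}$ and the KL basis $\{\uH_w\}$ of \cite{KL}, normalized as in \cite{So}.
The element $\uH_w$ does not depend on $k\geq\mm(w)$. We say that $\uH_z$
{\em occurs} in $h$ if it has a non-zero coefficient in the KL expansion of $h$.
We often use {\em positivity}: the structure constants of the KL basis lie in
$\mathbb{Z}_{\geq0}[v,v^{-1}]$, see \cite{Sp}.

Let $\mu(w,z)=\mu(z,w)$ be the KL $\mu$-function. It equals $1$ if $w$ covers $z$
in the Bruhat order. For a simple reflection $s$, we write
\begin{displaymath}
w\xrightarrow{\,s\,}z\qquad\text{if}\qquad
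s\in\rds(z)\setminus\rds(w)\quad\text{and}\quad\mu(w,z)\neq0,
\end{displaymath}
and call this an {\em arrow}. By \cite{KL}, an arrow satisfies
$\ell(z)\leq\ell(w)+1$, and
\begin{equation}\label{eq1}
\uH_w\uH_s=
\begin{cases}
(v+v^{-1})\uH_w,& s\in\rds(w);\\
\sum_{w\xrightarrow{s}z}\mu(w,z)\uH_z,& s\notin\rds(w).
\end{cases}
\end{equation}

\subsection{Dual Kazhdan-Lusztig basis}\label{s2.3}

The dual KL basis $\{\dH^{(k)}_w:w\in W_k\}$ is dual to the KL basis for the
bilinear form in which the standard basis is orthonormal. Right multiplications
by $\uH_y$ and by $\uH_{y^{-1}}$ are adjoint for this form. Hence, for
$x,y,w\in W_k$,
\begin{equation}\label{eq2}
\text{the coefficient of $\dH^{(k)}_w$ in $\dH^{(k)}_x\uH_y$ equals that of
$\uH_x$ in $\uH_w\uH_{y^{-1}}$.}
\end{equation}
This coefficient does not depend on $k$, as in \cite[Theorem~1(a)]{CM}. We denote
it by $[\dH_x\uH_y:\dH_w]$. It is defined for all $x,y,w\in W_\infty$.

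\subsection{Main results}\label{s2.4}

Set $\kappa(n)=2n-1$ in types $A$ and $D$, and $\kappa(n)=2n$ in type $B$.

\begin{theorem}\label{thm1}
Let $n\geq2$.
\begin{enumerate}[$($a$)$]
\item\label{thm1.1} If $x,y\in W_n$ and $[\dH_x\uH_y:\dH_w]\neq0$, then
$w\in W_{\kappa(n)}$.
\item\label{thm1.2} If $x=y$ is the longest element of $W_n$, then
$[\dH_x\uH_y:\dH_w]\neq0$ for some $w$ with $\mm(w)=\kappa(n)$.
\item\label{thm1.3} In type $A$, let $2\leq m\leq n$. If $x\in S_m$, $y\in S_n$
and $[\dH_x\uH_y:\dH_w]\neq0$, then $w\in S_{m+n-1}$. This bound is optimal for
all such $m$ and $n$.
\end{enumerate}
\end{theorem}

In type $A$, let $\mathbf{N}(n,l)$ be the maximum of $\mm(w)$ over all $w$ such
that $[\dH_x\uH_y:\dH_w]\neq0$ for some $x,y\in S_n$ with $\ell(y)\leq l$.

\begin{theorem}\label{thm2}
Let $n\geq2$ and $l\geq1$.
\begin{enumerate}[$($a$)$]
\item\label{thm2.1} If $l\leq\frac13n^{3/2}$, then
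$\mathbf{N}(n,l)\leq2n-\frac13\sqrt n$.
\item\label{thm2.2} For every $l$, we have $\mathbf{N}(n,l)\geq2n-11n^{2/3}$.
\end{enumerate}
\end{theorem}

Thus $\mathbf{N}(n,l)/n$ tends to $2$, uniformly in $l\geq1$. Since $S_k$ is a
parabolic subgroup of $W_k$, the lower bound also holds in types $B$ and $D$.

\subsection{Example}\label{s2.5}

In $S_5$, we have the arrows
\begin{displaymath}
34512\xrightarrow{\,s_2\,}34215\xrightarrow{\,s_1\,}32415
\xrightarrow{\,s_2\,}32145,
\end{displaymath}
each of which is a Bruhat cover. As we will see in Subsection~\ref{s3.5}, this
implies that $\dH_{34512}$ appears in $\dH_{321}\uH_{321}$. So this product
stabilizes exactly at $S_5$. The bound of \cite{CM} gives $S_{24}$.

\section{Proof of Theorem~\ref{thm1}}\label{s3}

\subsection{Reduction to paths}\label{s3.1}

An {\em $n$-path} is a possibly empty sequence of consecutive arrows whose labels
belong to $W_n$.

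\begin{lemma}\label{lem3}
If $y\in W_n$ and $[\dH_x\uH_y:\dH_w]\neq0$, then there is an $n$-path from $w$
to $x$ with at most $\ell(y)$ arrows. Conversely, if there is an $n$-path from
$w$ to $x$, then $[\dH_x\uH_y:\dH_w]\neq0$ for some $y\in W_n$.
\end{lemma}

\begin{proof}
If $y^{-1}=t_1\cdots t_l$ is reduced, then $\uH_{y^{-1}}$ occurs in
$\uH_{t_1}\cdots\uH_{t_l}$. By \eqref{eq2} and positivity, $\uH_x$ occurs in
$\uH_w\uH_{t_1}\cdots\uH_{t_l}$, and \eqref{eq1} gives the path. Conversely, for
a path with labels $t_1,\dots,t_l$, the element $\uH_x$ occurs in
$\uH_w\uH_{t_1}\cdots\uH_{t_l}$. Now expand $\uH_{t_1}\cdots\uH_{t_l}$ in the KL
basis of $W_n$.
\end{proof}

\subsection{Descent sets along paths}\label{s3.2}

Write $a\leq_Rb$ if $\uH_b$ occurs in some $\uH_a\uH_c$, that is, if there is a
path from $a$ to $b$. Define $\leq_L$ symmetrically. By
\cite[Proposition~2.4]{KL},
\begin{equation}\label{eq3}
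a\leq_Rb\ \Rightarrow\ \lds(a)\subset\lds(b),\qquad
a\leq_Lb\ \Rightarrow\ \rds(a)\subset\rds(b).
\end{equation}
If $\ell(ac)=\ell(a)+\ell(c)$, then $\uH_{ac}$ occurs in $\uH_a\uH_c$, so
$a\leq_Rac$.

\begin{lemma}\label{lem4}
Assume that there is an $n$-path from $w$ to $x\in W_m$, where $m\leq n$. Then
\begin{displaymath}
w^{-1}(m)<w^{-1}(m+1)<\cdots\qquad\text{and}\qquad w(n+1)<w(n+2)<\cdots.
\end{displaymath}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq3}. For the second one, let $t=s_i$ with
$i>n$. Then $t$ commutes with $W_n$. If $a\xrightarrow{s}b$, with $s\in W_n$ and
$t\in\rds(a)$, then
\begin{displaymath}
(\uH_a\uH_s)\uH_t=\uH_a\uH_t\uH_s=(v+v^{-1})\uH_a\uH_s.
\end{displaymath}
By \eqref{eq1}, the image of right multiplication by $\uH_t$ lies in the span of
those $\uH_z$ for which $t\in\rds(z)$. Hence $t\in\rds(b)$. Since
$t\notin\rds(x)$, we conclude that $t\notin\rds(w)$.
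\end{proof}

\subsection{The upper bound in type $A$}\label{s3.3}

Let $w$ be as in Lemma~\ref{lem4}, with $N:=\mm(w)>n$. If $w(N)\geq m$, then the
letters $w(N)<N$ are both at least $m$ and appear in $w$ in decreasing order.
This contradicts the lemma. Therefore
\begin{displaymath}
1\leq w(n+1)<\dots<w(N)\leq m-1,
\end{displaymath}
and $N\leq m+n-1$. By Lemma~\ref{lem3}, this proves the bound in
Claim~\eqref{thm1.3}, and hence Claim~\eqref{thm1.1} in type $A$.

\subsection{The upper bound in types $B$ and $D$}\label{s3.4}

Here infinitely many elements satisfy the conclusion of Lemma~\ref{lem4}, so we
need one more constraint. Set $\varepsilon=0$ in type $B$ and $\varepsilon=1$ in
type $D$, so that $\kappa(n)=2n-\varepsilon$. The {\em support} of a simple
reflection is the set of positive integers which it moves.

\begin{lemma}\label{lem5}
Let $N>n$, $x\in W_n$ and $z\leq_Rx$ in $W_N$. Then $\rds(z)$ contains at most
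$n-\varepsilon$ elements with pairwise disjoint supports.
\end{lemma}

\begin{proof}
Put $k=N-n$ and $K=k+\varepsilon$. Define $g\in W_N$ by $g(i)=i$ for
$1\leq i\leq\varepsilon$, by $g(i)=i+k$ for $\varepsilon<i\leq n$, and by
$g(n+j)=\varepsilon+j$ for $1\leq j\leq k$. Then $g$ is shortest in $gW_n$, so
$\uH_{gx}$ occurs in $\uH_g\uH_x$. By positivity, it occurs in some
$\uH_g\uH_z\uH_a$. Hence there is $c\leq_Rgx$ such that $\uH_c$ occurs in
$\uH_g\uH_z$. By \eqref{eq3}, we have $\rds(z)\subset\rds(c)$ and
$\lds(c)\subset\lds(gx)$.

We have $(gx)^{-1}(\varepsilon+j)=n+j$ for $1\leq j\leq k$. In type $D$, we also
have $|(gx)^{-1}(1)|\leq n$. Thus none of $s_0,\dots,s_{K-1}$ is a left descent
of $gx$, and so none is a left descent of $c$. It follows that
$c^{-1}(i)<c^{-1}(j)$ for all $i<j$ in $\{\pm1,\dots,\pm K\}$, except possibly for
$(i,j)=(-1,1)$ in type $D$. Consequently, the support of each right descent of
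$c$ contains some $i$ with $|c(i)|>K$. There are only $N-K=n-\varepsilon$
positive integers $i$ with this property.
\end{proof}

Assume now that there is an $n$-path from $w$ to $x\in W_n$ and that
$N:=\mm(w)>2n-\varepsilon$. Put $k=N-n\geq n+1-\varepsilon$. Let
\begin{displaymath}
u=p_1\cdots p_n\,q_1\cdots q_k
\end{displaymath}
be the shortest element of $wW_n$. Then $u\leq_Rw\leq_Rx$ and
$|p_1|<p_2<\dots<p_n$, with $p_1>0$ in type $B$. As $q_j=w(n+j)$, we have
$q_k\neq N$ and, by Lemma~\ref{lem4}, $q_1<\dots<q_k$. By \eqref{eq3}, we have
$u^{-1}(n)<\dots<u^{-1}(N)$. Since $u^{-1}(q_k)=N$ and $q_k\neq N$, this forces
$q_k<n$.

Set $p_0=0$. We claim that
\begin{equation}\label{eq4}
q_j<|p_{j-1+\varepsilon}|\qquad\text{for }1\leq j\leq n+1-\varepsilon.
\end{equation}
Otherwise, $|p_1|,\dots,|p_{j-1+\varepsilon}|,q_j,\dots,q_k$ would be
$k+\varepsilon>n$ distinct positive integers smaller than $n$.

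For $j=1,2,\dots$ in turn, move $q_j$ to the left past all $p_i$ with
$i\geq j+\varepsilon$. By \eqref{eq4}, each adjacent transposition used here
lowers the length. We obtain an element $z\leq_Ru$, namely
\begin{align*}
z&=q_1\,p_1q_2\,p_2q_3\cdots p_nq_{n+1}\,q_{n+2}\cdots q_k&&\text{in type }B,\\
z&=p_1q_1\,p_2q_2\cdots p_nq_n\,q_{n+1}\cdots q_k&&\text{in type }D.
\end{align*}
We use \eqref{eq4} once more. In type $B$, the set $\rds(z)$ contains
$s_0,s_2,\dots,s_{2n}$. In type $D$, it contains $s_3,s_5,\dots,s_{2n-1}$ and one
of $s_0,s_1$. In both cases these are $n+1-\varepsilon$ descents with disjoint
supports, which contradicts Lemma~\ref{lem5}. This proves Claim~\eqref{thm1.1}.

\subsection{Optimality}\label{s3.5}

In type $A$, for $1\leq j\leq m\leq n$, set
\begin{displaymath}
w_j=(m,m-1,\dots,m-j+1;\ m+1,m+2,\dots,m+n-j;\ 1,2,\dots,m-j).
\end{displaymath}
In type $B$, for $0\leq j\leq n$, set
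\begin{displaymath}
w_j=(-1,-2,\dots,-j;\ n+1,n+2,\dots,2n-j;\ -n,-n+1,\dots,-j-1).
\end{displaymath}
In both cases, the first segment has $j$ letters and the second one ends at
position $n$.

Suppose that the third segment is non-empty, and let $t$ be its last letter.
Exchange $t$ with the letter at position $n$. Then move $t$ to the left, one
position at a time, until it reaches position $j+1$. The result is $w_{j+1}$.

Each of these steps goes down by a Bruhat cover. For the first step, this holds
because all letters between the two exchanged ones are smaller than $t$. Consider
the step which puts $t$ at position $p$, where $j+1\leq p\leq n$. Before it,
position $p$ holds a letter of the second segment, which is larger than the
letter at position $p-1$. (In type $B$, position $0$ holds the letter $0$.) The
letter at position $p-1$ is, in turn, larger than $t$. So the step creates the
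descent $s_{p-1}$, and is an arrow with label $s_{p-1}\in W_n$.

In type $A$, we obtain an $n$-path from $w_1$ to $w_m\in S_m$, and
$\mm(w_1)=m+n-1$ for $m\geq2$. By Lemma~\ref{lem3}, this completes the proof of
Claim~\eqref{thm1.3}. The same path, for $m=n$, is also a path in type $D$. In
type $B$, we obtain an $n$-path from $w_0$ to $w_n\in W_n$, and $\mm(w_0)=2n$.

Hence, in each type, there are $x,y\in W_n$ and $w$ with $\mm(w)=\kappa(n)$ such
that $\uH_x$ occurs in $\uH_w\uH_{y^{-1}}$. Let $w_\circ$ be the longest element
of $W_n$. For $z\in W_n$, the product $\uH_z\uH_{w_\circ}$ is a non-zero multiple
of $\uH_{w_\circ}$. Multiplying on the right by $\uH_{w_\circ}$ and using
positivity, we see that $\uH_{w_\circ}$ occurs in $\uH_w\uH_{w_\circ}$. This
proves Claim~\eqref{thm1.2}.

\section{Proof of Theorem~\ref{thm2}}\label{s4}

Throughout this section we work in type $A$, with sheaves of complex vector
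spaces. We use the decomposition theorem of \cite{BBD} in the following form. If
$f$ is a proper map from an irreducible variety $Y$, then $f_*\IC(Y)$ is a direct
sum of shifted simple perverse sheaves, and one of the summands is a shift of
$\IC(f(Y))$.

\subsection{Matrix Schubert varieties}\label{s4.1}

Let $\mathcal{R}_{p,q}$ be the set of all $w\in S_\infty$ with
$\rds(w)\subset\{s_1,\dots,s_p\}$ and $\lds(w)\subset\{s_1,\dots,s_q\}$. The
{\em rank} $\rho$ of such $w$ is the number of $i\leq p$ with $w(i)\leq q$. The
remaining letters among $w(1),\dots,w(p)$ are $q+1,\dots,q+p-\rho$. Hence
$w\in S_{p+q-\rho}$, and $\mm(w)=p+q-\rho$ if $\rho<\min(p,q)$.

Let $B\subset GL_p$ be the upper and $B'\subset GL_q$ the lower triangular Borel
subgroup. The orbits of $B\times B'$ on $E=\Hom(\CC^p,\CC^q)$ are indexed by
$\mathcal{R}_{p,q}$. The orbit $O_w$ contains the map which sends $e_i$ to
$e_{w(i)}$ if $w(i)\leq q$, and to zero otherwise. It has codimension $\ell(w)$,
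see \cite{Fu}. Stabilizers are open subsets of vector spaces, hence connected. So
the simple equivariant perverse sheaves on $E$ are the
$\mathcal{L}_w:=\IC(\overline{O_w})$.

For $i<p$, let $P_i\supset B$ be the minimal parabolic subgroup attached to
$s_i$. For a closed irreducible $B$-stable subset $D$ of a representation of
$P_i$, set
\begin{displaymath}
\Av_i\IC(D):=a_*\IC(P_i\times^BD),
\end{displaymath}
where $a$ is the action map.

\begin{lemma}\label{lem6}
Let $x\in\mathcal{R}_{p,q}$ and $i<p$. If $s_i\notin\rds(x)$, then
$\Av_i\mathcal{L}_x\cong\mathcal{L}_x[1]\oplus\mathcal{L}_x[-1]$. Otherwise,
$\Av_i\mathcal{L}_x$ is the direct sum of the $\mathcal{L}_w^{\oplus\mu(w,x)}$
over all arrows $w\xrightarrow{s_i}x$.
\end{lemma}

\begin{proof}
The map $GL_{p+q}\to E$ which takes the upper left corner of a matrix is smooth
and surjective, has connected fibers, and is $P_i$-equivariant. The preimage of
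$\overline{O_x}$ is the closure of the opposite Bruhat cell of $x$, see
\cite{Fu}. This is a translate of the closure of the usual Bruhat cell of
$w_\circ x$, where $w_\circ$ is longest in $S_{p+q}$. After pulling back, $\Av_i$
is therefore described by the product $\uH_{w_\circ x}\uH_{s_i}$, see \cite{Sp}.
Now use \eqref{eq1} and the equality $\mu(w_\circ w,w_\circ x)=\mu(w,x)$ from
\cite[Corollary~3.2]{KL}.
\end{proof}

\subsection{Fourier transform}\label{s4.2}

We need the following properties of the Fourier-Sato transform $\mathcal{F}$ on a
complex vector bundle, see \cite{Br} and \cite[Sections~3.7, 5.5 and 10.3]{KS}.
\begin{itemize}
\item Suitably shifted, $\mathcal{F}$ is an equivalence between the categories of
monodromic constructible complexes on the bundle and on its dual, and it
preserves perversity.
\item It commutes with base change and with proper direct images along the base.
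\item It sends the constant sheaf on a subbundle to a shift of the constant sheaf
on the annihilator of that subbundle.
\item For a vector space $E$, it preserves characteristic varieties, viewed in
$E\times E^*$, up to the sign of one factor.
\end{itemize}
We apply $\mathcal{F}$ to $E=E_1\oplus E_2$ and $E'=E_1^*\oplus E_2$, regarded as
dual bundles over $E_2$, where $E_1$ and $E_2$ are representations of $GL_p$. The
isomorphism $P_i\times^BE\cong P_i/B\times E$ is linear, respects the two summands
and turns $a$ into the projection. Hence, by the second property, for $B$-stable
$D$ and $D'$,
\begin{equation}\label{eq5}
\mathcal{F}\,\IC(D)\cong\IC(D')\quad\Longrightarrow\quad
\mathcal{F}\,\Av_i\IC(D)\cong\Av_i\IC(D').
\end{equation}

\subsection{Proof of Claim~\eqref{thm2.1}}\label{s4.3}

Take $p=q=n$ and $E_2=0$. Identify $E^*$ with $E$ using the pairing
$\sum X_{i,j}Y_{n+1-i,n+1-j}$. This twists the group action by an automorphism
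which preserves $B$ and $B'$ and exchanges $P_i$ with $P_{n-i}$. Thus
$\mathcal{F}\mathcal{L}_w\cong\mathcal{L}_{w^\vee}$ for a bijection
$w\mapsto w^\vee$ of $\mathcal{R}_{n,n}$. By Lemma~\ref{lem6} and \eqref{eq5},
this bijection preserves right descents and arrows with labels in $S_n$, up to
replacing $s_i$ by $s_{n-i}$.

Let $x,y\in S_n$ and $[\dH_x\uH_y:\dH_w]\neq0$. We may assume $\mm(w)>n$. There
is an $n$-path from $w$ to $x$ with at most $\ell(y)$ arrows, and it lies in
$\mathcal{R}_{n,n}$ by Lemma~\ref{lem4}. The rank of $w$ is $\rho=2n-\mm(w)$, and
$\rho\geq1$ by Theorem~\ref{thm1}. Applying ${}^\vee$ to the path gives
\begin{equation}\label{eq6}
\ell(x^\vee)\leq\ell(w^\vee)+\ell(y).
\end{equation}
The characteristic variety of $\mathcal{L}_w$ contains the conormal bundle of
$O_w$. So $\overline{O_{w^\vee}}$ contains a conormal space of $O_w$. As $O_w$
consists of matrices of rank $\rho$, we get
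\begin{equation}\label{eq7}
\ell(w^\vee)\leq\dim O_w\leq2n\rho.
\end{equation}

It remains to bound $\ell(x^\vee)$ from below. Let $\lambda\vdash n$ be the
Robinson-Schensted shape of $x$ in $S_n$, and put $N=2n-\rho$. In $S_N$, the
longest increasing subsequence of $x$ has length $\lambda_1+n-\rho$. An increasing
subsequence of $w\in S_N$ has length at most $\rho+(n-\rho)=n$. Indeed, it cannot
contain both a letter larger than $n$ and a letter at a position larger than $n$.
Since $w\leq_Rx$, the shape of $w$ dominates that of $x$ in $S_N$, see \cite{Ge}.
Hence $\lambda_1\leq\rho$.

Choose $z$ in the right cell of $x$ in $S_n$ whose recording tableau is filled
column by column, see \cite[Chapter~6]{BB}. Then $\rds(z)$ generates a parabolic
subgroup $S_{\lambda'_1}\times S_{\lambda'_2}\times\cdots$, where $\lambda'$ is
the transpose of $\lambda$. So $\rds(z^\vee)$ contains the generators of an
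isomorphic parabolic subgroup. If $u$ is the longest element of the latter, then
$u\leq_Lz^\vee\leq_Rx^\vee$. Lusztig's $\mathbf{a}$-function is weakly increasing
along $\leq_L$ and $\leq_R$, is bounded by $\ell$, and satisfies
$\mathbf{a}(u)=\ell(u)$, see \cite[Chapters~13--15]{Lu}. As $\lambda$ has at most
$\rho$ columns, convexity gives
\begin{displaymath}
\ell(x^\vee)\geq\ell(u)=\sum_j\binom{\lambda'_j}{2}\geq
\frac{n^2}{2\rho}-\frac n2.
\end{displaymath}
Together with \eqref{eq6} and \eqref{eq7}, this yields
\begin{displaymath}
\ell(y)\geq\frac{n^2}{2\rho}-\frac n2-2n\rho.
\end{displaymath}
If $\rho<\frac13\sqrt n$, the right hand side exceeds
$(\frac32-\frac12-\frac23)n^{3/2}=\frac13n^{3/2}$. Claim~\eqref{thm2.1} follows.

\subsection{Arrows from Schubert calculus}\label{s4.4}

Let $\mathfrak{S}_\sigma$, for $\sigma\in S_M$, be the Schubert classes of the
variety of complete flags $F_\bullet$ in $\CC^M$, and let
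$\mathsf{x}_j=-c_1(F_j/F_{j-1})$. Set
\begin{displaymath}
\pi_M=(M+1,\dots,2M,1,\dots,M)\in S_{2M}.
\end{displaymath}

\begin{proposition}\label{prop7}
Let $1\leq r<M$ and $d\geq1$. Let $\sigma,\tau\in S_M$ satisfy
$\sigma(1)<\dots<\sigma(r)$ and $\ell(\tau)=\ell(\sigma)+rd-1$. Let $I$ be a
non-empty set of indices $i<M$ such that $\mathfrak{S}_{s_i\tau}$ has a non-zero
coefficient in $(\mathsf{x}_1\cdots\mathsf{x}_r)^d\,\mathfrak{S}_\sigma$. Then
there is $x\in S_{2M+d-|I|}$ such that $\pi_M\xrightarrow{s_i}x$ for all $i\in I$.
\end{proposition}

\begin{proof}
Take $p=M$ and $q=M+d$. Write $U=\CC^p$ and $\CC^q=U'\oplus V$, where $V$ is
spanned by the last $d$ basis vectors. Then $V$ is $B'$-stable, and $B'$ acts on
$U'\cong\CC^q/V$ through a Borel subgroup. Put $E_1=\Hom(U,U')$ and
$E_2=\Hom(U,V)$, and identify $E_1^*$ with $\Hom(U',U)$. We write $(h,\xi)$ for
points of $E$ and $(g,\xi)$ for points of $E'$.

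The subspace $E_2$ contains $O_{\pi_M}$ and has codimension $M^2=\ell(\pi_M)$.
Hence it equals $\overline{O_{\pi_M}}$, and
$\mathcal{F}\mathcal{L}_{\pi_M}\cong\IC(E')$. We will construct $x$ from a
hypersurface in $E'$.

Let $X_\tau$ be the $B$-stable Schubert variety of dimension $\ell(\tau)$ in the
variety of complete flags $F_\bullet$ in $U$. Let $\mathcal{P}$ be the variety of
partial flags $G_r\subset G_{r+1}\subset\dots\subset G_M=U'$, where $\dim G_j=j$.
By our assumption on $\sigma$, there is a $B'$-stable Schubert variety
$Y\subset\mathcal{P}$ of codimension $\ell(\sigma)$ whose class pulls back to
$\mathfrak{S}_\sigma$. Choose an equivariant resolution $Z\to X_\tau\times Y$.
Consider the vector bundles over $Z$ whose fibers over $(F_\bullet,G_\bullet)$ are
\begin{align*}
\mathcal{E}&:\ \{(h,\xi):\ h(F_r)=0,\ h(F_j)\subset G_{j-1}\text{ for }j>r,\
\xi(F_r)=0\},\\
\mathcal{E}'&:\ \{(g,\xi):\ g(G_j)\subset F_j\text{ for }j\geq r,\ \xi(F_r)=0\}.
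\end{align*}
The conditions on $h$ and on $g$ define mutual annihilators. Hence $\mathcal{F}$
sends the direct image of $\IC(\mathcal{E})$ in $E$ to a shift of the direct image
of $\IC(\mathcal{E}')$ in $E'$.

The bundle $\mathcal{E}$ is stable under $B\times B'$. Indeed, the elements of
$B'$ which mix $U'$ and $V$ add to $\xi$ a map of the form $\phi\circ h$, and such
a map vanishes on $F_r$. So the first direct image is a sum of shifts of sheaves
$\mathcal{L}_z$. The second one contains a shift of $\IC(D)$, where $D\subset E'$
is the image of $\mathcal{E}'$. Therefore
\begin{displaymath}
\IC(D)\cong\mathcal{F}\mathcal{L}_x\qquad\text{for some }x\in\mathcal{R}_{M,M+d}.
\end{displaymath}
We have $\dim Z=\ell(\tau)+\dim\mathcal{P}-\ell(\sigma)$, and $\mathcal{E}'$ has
rank $M^2-\dim\mathcal{P}+(M-r)d$. Thus $\dim\mathcal{E}'=\dim E'-1$. In
particular, $D\neq E'$ and $x\neq\pi_M$.

Let $i\in I$. Comparing degrees gives $\ell(s_i\tau)=\ell(\tau)+1$, so
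$P_iX_\tau=X_{s_i\tau}$. Take $(g,\xi)\in E'$ with $g$ invertible. The map $\xi$
defines a section of the bundle $\Hom(F_r,V)$, whose Euler class is
$(\mathsf{x}_1\cdots\mathsf{x}_r)^d$. By assumption,
\begin{displaymath}
\int_{X_{s_i\tau}}(\mathsf{x}_1\cdots\mathsf{x}_r)^d\,\mathfrak{S}_\sigma\neq0.
\end{displaymath}
Hence there is $F_\bullet\in X_{s_i\tau}$ with $\xi(F_r)=0$ and
$(g^{-1}F_j)_{j\geq r}\in Y$. This means that $(g,\xi)\in P_iD$. As $P_iD$ is
closed, we obtain $P_iD=E'$.

It follows that a shift of $\IC(E')$ is a summand of $\Av_i\IC(D)$. By
\eqref{eq5}, a shift of $\mathcal{L}_{\pi_M}$ is a summand of
$\Av_i\mathcal{L}_x$. Since $x\neq\pi_M$, Lemma~\ref{lem6} gives
$\pi_M\xrightarrow{s_i}x$.

Finally, for $i\in I$ we have $x(i)>x(i+1)$. The letters larger than $M+d$ appear
in $x$ in increasing order, so $x(i+1)\leq M+d$. Thus $x$ has rank at least $|I|$,
and $x\in S_{2M+d-|I|}$.
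\end{proof}

\subsection{A computation with the Pieri rule}\label{s4.5}

We now look for data in which $I$ contains almost all indices. Encode $u\in S_M$
by the word $u^{-1}(1)\cdots u^{-1}(M)$, and call the letters $1,\dots,r$
{\em carriers}. A {\em jump} exchanges a carrier $a$ with a letter $t>r$ to its
right, provided that no letter with value between $a$ and $t$ stands between them.
Each jump raises the length by one. The Pieri rule \cite[Theorem~1]{Sot} states
that $\mathsf{x}_1\cdots\mathsf{x}_r\,\mathfrak{S}_u$ is the sum of those
$\mathfrak{S}_{u'}$ for which $u'$ can be reached from $u$ by a {\em round}. A
round is a sequence of jumps in which each carrier jumps exactly once.

\begin{lemma}\label{lem8}
Let $b\geq3$ and $r\geq b-1$. Set $d=\binom b2$ and $M=(b+1)r+b^2-2b-2$. Then
there are $\sigma$, $\tau$ and $I$ as in Proposition~\ref{prop7}, with
$|I|=(r-b+2)(b-2)$.
\end{lemma}

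\begin{proof}
{\em Passes.} A {\em block} is a consecutive string of non-carriers. Cut a block
into segments, each of which ends with its smallest letter. A carrier standing
directly before the block can {\em pass} it, making one jump per segment. The
effect is that the last letter of each segment moves to the front of that segment.

Consider the following patterns for a block of $b$ letters:
\begin{displaymath}
\omega_i=(1,2,\dots,i,\,b,b-1,\dots,i+1),\qquad0\leq i\leq b-1.
\end{displaymath}
For $1\leq j\leq b-2$ and $i\geq j$, let $\omega_i^j$ be $\omega_i$ with the
letters $j$ and $j+1$ exchanged. We use four kinds of passes:
\begin{center}
\begin{tabular}{clcl}
&effect&jumps&segments\\\hline
(P1)&$\omega_{i-1}\to\omega_i$&$i$&$i-1$ singletons, the rest\\
(P2)&$\omega_{j-1}\to\omega_j^j$&$j+1$&$j-1$ singletons, $(b,\dots,j+1)$, $(j)$\\
(P3)&$\omega_{i-1}^j\to\omega_i^j$, for $i>j$&$i$&$i-1$ singletons, the rest\\
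(P4)&$\omega_j^j\to\omega_{j+1}$&$j$&$j-1$ singletons, the rest
\end{tabular}
\end{center}

{\em The elements $\sigma$ and $\tau$.} Let $\sigma$ be encoded by the word
\begin{displaymath}
1\ \beta_1\ 2\ \beta_2\ \cdots\ r\ \beta_r\ \beta_{r+1}\cdots\beta_{r+b-2}.
\end{displaymath}
Here, for $t\leq r+b-3$, the block $\beta_t$ has $b$ letters and the pattern
$\omega_{\max(0,t-r)}$. The last block has $b-2$ letters and is increasing. The
letters $r+1,\dots,M$ may be distributed among the blocks arbitrarily. Note that
$\sigma(1)<\dots<\sigma(r)$.

Let the carriers move one after another, in the order $r,r-1,\dots,1$. Carrier $a$
passes the blocks $\beta_a,\dots,\beta_{a+b-2}$. Its $i$-th pass goes through
$\beta_{a+i-1}$ and is of the kind (P1), from $\omega_{i-1}$ to $\omega_i$. The
only exception is that carrier $r$ passes the last block using $b-2$ singletons.
Define $\tau$ as the result. Carrier $r$ makes $d-1$ jumps and every other carrier
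makes $1+2+\dots+(b-1)=d$ jumps. Hence $\ell(\tau)=\ell(\sigma)+rd-1$. In $\tau$,
the blocks $\beta_t$ with $b-1\leq t\leq r$ are increasing.

{\em The set $I$.} Fix $b-1\leq t\leq r$ and $1\leq j\leq b-2$. Put $a=t-j+1$, so
that $\beta_t$ is the $j$-th block passed by carrier $a$. Modify the above
procedure as follows.
\begin{itemize}
\item In $\beta_t$, carrier $a$ uses (P2) and all later passes use (P3).
\item For each $c$ with $a\leq c<r$, in the block $\beta_{c+b-2}$, carrier $c+1$
uses (P2) and carrier $c$ uses (P4), both with the parameter $b-2$.
\end{itemize}
These modifications concern different blocks, since $t\leq a+b-3$. Each of the
carriers $a,\dots,r$ gains one jump in one of its first $b-2$ passes. Each of the
carriers $a,\dots,r-1$ loses one jump in its last pass. So now every carrier makes
exactly $d$ jumps. The final word differs from that of $\tau$ only by the exchange
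of the $j$-th and $(j+1)$-st letters of $\beta_t$. It therefore encodes $s_i\tau$
for some $i$. Different pairs $(t,j)$ give different $i$, and we let $I$ be the
set of these $(r-b+2)(b-2)$ indices.

{\em Rounds.} It remains to arrange the jumps of the modified procedure into $d$
rounds. In round $k$, let the carriers make their $k$-th jumps, in the order
$r,r-1,\dots,1$. For $1\leq h\leq b-2$, let $T_c(h)$ be the number of jumps in the
first $h$ passes of carrier $c$. It equals $\binom{h+1}2$ or $\binom{h+1}2+1$.
Carrier $c$ enters $\beta_{c+h}$ in round $T_c(h)+1$. For $c<r$, carrier $c+1$
leaves this block in round
\begin{displaymath}
T_{c+1}(h)\leq T_c(h)+1,
\end{displaymath}
and it moves before carrier $c$ within each round. Hence each block is passed by
one carrier at a time, in the same order as before. All jumps thus remain valid.
By the Pieri rule, $\mathfrak{S}_{s_i\tau}$ has a positive coefficient in
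$(\mathsf{x}_1\cdots\mathsf{x}_r)^d\,\mathfrak{S}_\sigma$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm2}\eqref{thm2.2}}\label{s4.6}

It is enough to consider $l=1$. Taking $x=y=w=s_{n-1}$ shows that
$\mathbf{N}(n,1)\geq n$. This suffices for $n\leq11^3$.

For $n>11^3$, put $b=\lfloor n^{1/3}\rfloor$. With the data of Lemma~\ref{lem8},
set
\begin{displaymath}
n_0:=2M+d-|I|=M+d+3r+2b^2-6b+2=(b+4)r+3b^2-8b+d.
\end{displaymath}
For $r=b-1$, we have $n_0\leq5b^2\leq n$. Choose the largest $r$ with $n_0\leq n$.
Then $r\geq b-1$, $n-n_0\leq b+3$ and $r\leq n/(b+4)\leq n^{2/3}$.

Proposition~\ref{prop7} gives $x\in S_n$ and $i<M\leq n$ with
$\pi_M\xrightarrow{s_i}x$. By \eqref{eq1} and \eqref{eq2}, we have
$[\dH_x\uH_{s_i}:\dH_{\pi_M}]\neq0$. Hence $\mathbf{N}(n,1)\geq\mm(\pi_M)=2M$.
Finally,
\begin{displaymath}
2n-2M=2(n-n_0)+2(n_0-M)\leq6r+5b^2-11b+10\leq11n^{2/3}.
\end{displaymath}
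This completes the proof.

\section{Application: category $\mathcal{O}$}\label{s5}

Let $\mathfrak{g}_k$ be the classical complex Lie algebra of type $A$, $B$, $C$ or
$D$ with Weyl group $W_k$. In the principal block of its category $\mathcal{O}$,
let $L_x^{(k)}$ be the simple module of highest weight $x\cdot0$, and let
$\theta_y^{(k)}$ be the indecomposable projective functor indexed by $y$. The
graded multiplicity of $L_w^{(k)}$ in $\theta_y^{(k)}L_x^{(k)}$ equals
$[\dH_x\uH_y:\dH_w]$, see \cite{St} and \cite[Subsection~4.1]{CM}. So
Theorem~\ref{thm1} has the following consequence.

\begin{corollary}\label{cor9}
For $x,y\in W_n$, the graded composition multiplicities of
$\theta_y^{(k)}L_x^{(k)}$ are the same for all $k\geq\kappa(n)$. If $x=y$ is the
longest element of $W_n$, then the length of this module is strictly smaller for
$n\leq k<\kappa(n)$ than for $k=\kappa(n)$.
\end{corollary}

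The same coefficients describe the action of the functors $\theta_y^{(\infty)}$ on
finite length modules over $\mathfrak{sl}_\infty$, see
\cite[Subsection~4.7]{CM}. Theorems~\ref{thm1} and~\ref{thm2} thus give the
following.

\begin{corollary}\label{cor10}
For $x,y\in S_n$, all composition factors of
$\theta_y^{(\infty)}L(x\cdot0)^{(\infty)}$ are indexed by elements of $S_{2n-1}$.
For suitable $x\in S_n$ and a simple reflection $y\in S_n$, one of these factors
is indexed by an element $w$ with $\mm(w)\geq2n-11n^{2/3}$.
\end{corollary}

\begin{thebibliography}{9999999}
\bibitem[AKM18]{AKM} Achar, P.; Kulkarni, M.; Matherne, J. Combinatorics of
Fourier transforms for type A quiver representations. Preprint arXiv:1807.10217.
\bibitem[BBD82]{BBD} Beilinson, A.; Bernstein, J.; Deligne, P. Faisceaux pervers.
Ast\'erisque {\bf 100} (1982), 5--171.
\bibitem[BB05]{BB} Bj\"orner, A.; Brenti, F. Combinatorics of Coxeter groups.
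Grad. Texts in Math., {\bf 231}, Springer, New York, 2005.
\bibitem[Br86]{Br} Brylinski, J.-L. Transformations canoniques, dualit\'e
projective, th\'eorie de Lefschetz, transformations de Fourier et sommes
trigonom\'etriques. Ast\'erisque {\bf 140--141} (1986), 3--134.
\bibitem[CM25]{CM} Creedon, S.; Mazorchuk, V. A stability phenomenon in
Kazhdan-Lusztig combinatorics. Preprint arXiv:2504.05931.
\bibitem[EM97]{EM} Evens, S.; Mirkovi\'c, I. Fourier transform and the
Iwahori-Matsumoto involution. Duke Math. J. {\bf 86} (1997), 435--464.
\bibitem[Fu92]{Fu} Fulton, W. Flags, Schubert polynomials, degeneracy loci, and
determinantal formulas. Duke Math. J. {\bf 65} (1992), 381--420.
\bibitem[Ge06]{Ge} Geck, M. Kazhdan-Lusztig cells and the Murphy basis. Proc.
London Math. Soc. (3) {\bf 93} (2006), 635--665.
\bibitem[GLTV26]{GLTV} Goertzen, T.; Lacabanne, A.; Tubbenhauer, D.; Vaz, P. Webs
and exponentially large mu-coefficients. Preprint arXiv:2610.34982.
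\bibitem[KS90]{KS} Kashiwara, M.; Schapira, P. Sheaves on manifolds. Grundlehren
Math. Wiss., {\bf 292}, Springer, Berlin, 1990.
\bibitem[KL79]{KL} Kazhdan, D.; Lusztig, G. Representations of Coxeter groups and
Hecke algebras. Invent. Math. {\bf 53} (1979), 165--184.
\bibitem[KMM23]{KMM} Ko, H.; Mazorchuk, V.; Mr{\dj}en, R. Some homological
properties of category $\mathcal{O}$, V. Int. Math. Res. Not. IMRN {\bf 2023},
no. 4, 3329--3373.
\bibitem[Lu03]{Lu} Lusztig, G. Hecke algebras with unequal parameters. CRM Monogr.
Ser., {\bf 18}, Amer. Math. Soc., Providence, RI, 2003.
\bibitem[MW03]{MW} McLarnan, T.; Warrington, G. Counterexamples to the 0-1
conjecture. Represent. Theory {\bf 7} (2003), 181--195.
\bibitem[So97]{So} Soergel, W. Kazhdan-Lusztig polynomials and a combinatoric for
tilting modules. Represent. Theory {\bf 1} (1997), 83--114.
\bibitem[Sot96]{Sot} Sottile, F. Pieri's formula for flag manifolds and Schubert
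polynomials. Ann. Inst. Fourier {\bf 46} (1996), 89--110.
\bibitem[Sp82]{Sp} Springer, T. Quelques applications de la cohomologie
d'intersection. Ast\'erisque {\bf 92--93} (1982), 249--273.
\bibitem[St03]{St} Stroppel, C. Category $\mathcal{O}$: gradings and translation
functors. J. Algebra {\bf 268} (2003), 301--326.
\bibitem[Tr08]{Tr} Travkin, R. Mirabolic Robinson-Schensted-Knuth correspondence.
Preprint arXiv:0802.1651.
\bibitem[Wi17]{Wi} Williamson, G. Schubert calculus and torsion explosion. J. Amer.
Math. Soc. {\bf 30} (2017), 1023--1046.
\end{thebibliography}
\end{document}
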